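# SHARP STABILITY CRITERIA FOR CONSTRAINED JUMP-DIFFUSION PROCESSES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study jump-diffusions kept in a polyhedral cone by oblique reflection. Atar and Budhiraja proved stability when the Skorohod map is Lipschitz and the mean drift stays uniformly inside a certain cone $\mathcal C$. We show that the distance from the drift to $\partial\mathcal C$ need only exceed a constant multiple of an explicit noise level, which may vanish at infinity. The criterion is sharp up to the constant, and it uses the Lipschitz inequality only at the zero solution. For constrained Lévy processes with a Lipschitz Skorohod map we settle the critical case of mean in $\partial\mathcal C$ and prove uniqueness of the invariant law without irreducibility. We also determine which of its moments are finite and the exponent of convergence to it. All the stability estimates come from one Lyapunov function, which does not depend on the drift.

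## 1 Introduction

Let $n_i,d_i$, $i=1,\dots,N$, be unit vectors in $\mathbb R^n$ with $d_i\cdot n_i>0$, and suppose that the cone
$$G=\{x\in\mathbb R^n: x\cdot n_i\ge0,\ i=1,\dots,N\}$$
is not $\{0\}$. The directions of constraint available at $x\in G$, and the stability cone, are
$$d(x)=\operatorname{cone}\{d_i:x\cdot n_i=0\},\qquad \mathcal C=-d(0)=\operatorname{cone}\{-d_1,\dots,-d_N\}.$$
We are concerned with $G$-valued processes $Z$ that satisfy
$$X_t=z+\int_0^t\tilde\beta(Z_s)\,ds+\int_0^ta(Z_s)\,dW_s+\int_{(0,t]\times E}\delta(Z_{s-},\zeta)\,[\mathcal N(ds,d\zeta)-ds\,F(d\zeta)],\tag{1.1}$$
$$Z=X+k.\tag{1.2}$$
Here $W$ is a Brownian motion, $\mathcal N$ is a Poisson random measure with intensity $ds\,F(d\zeta)$, and $k$ pushes at time $s$ in a direction from $d(Z_s)$. All jumps are compensated, so $\tilde\beta$ is the mean drift.

The cone $\mathcal C$ was identified by Budhiraja and Dupuis [7] and used for diffusions by Atar, Budhiraja and Dupuis [2]. Our starting point is the main theorem of Atar and Budhiraja [1, Theorem 2.13]. It assumes a Lipschitz Skorohod map, Lipschitz coefficients, noise dominated uniformly in the state, and a drift with values in $\bigcup_{j\ge1}j\,\mathcal C_1$ for a compact $\mathcal C_1\subset\mathcal C^o$. It concludes that some compact set is reached in finite mean time. Budhiraja and Lee [8] later obtained geometric ergodicity for elliptic diffusions, again with the drift uniformly away from $\partial\mathcal C$; see also the survey [4].

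More is known when the reflection is monotone, as in the Harrison–Reiman class. Comparison theorems for jump-diffusions are given in [21]. Kella and Ramasubramanian [13], building on Kella and Whitt [14], showed that in this class a Lévy input with mean in $\mathcal C^o$ yields a unique, attracting invariant law. Rates for Brownian input were obtained by synchronous coupling in [6, 3]. Without monotonicity, Lipshutz and Ramanan [18] proved a contraction property for the derivative of a nondegenerate reflected Brownian motion in a simple cone.

Our main result, Theorem 2.5, removes the uniformity requirement. Apart from a term that accounts for very large outward jumps, it asks only that, for large $|x|$,
$$\operatorname{dist}(\tilde\beta(x),\mathcal C^c)\ \ge\ \kappa\left(\frac{|a(x)|^2}{|x|}+\int_E\frac{|\delta(x,\zeta)|^2}{|x|}\wedge|\delta(x,\zeta)|\,F(d\zeta)\right).$$
With bounded moments of order $p\in(1,2]$, a distance of order $|x|^{1-p}$ is enough. On the half line this is the critical scale of Lamperti [17] for $p=2$, and of Georgiou, Menshikov, Petritis and Wade [12] for heavy tails. The coefficients may be discontinuous and unbounded, and the Skorohod map need not be Lipschitz.

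For Lévy input, [1] treats $EX_1\in\mathcal C^o$ and $EX_1\notin\mathcal C$, and obtains uniqueness under communicability conditions. Theorem 2.8 includes $EX_1\in\partial\mathcal C$ and replaces communicability by a linear condition, which is automatic in the stable case when $N=n$. Theorem 2.9 extends the moment theorem of Kiefer and Wolfowitz [15] to these processes and gives rates of convergence.

The Lyapunov functions of [11, 1] are built from fluid trajectories and depend on the set of drifts. Ours is a smoothed gauge of a set that depends only on $(n_i,d_i)$. This set is modelled on the convex set whose existence Dupuis and Ishii [9] assume in order to prove Lipschitz continuity; see also [10, 16]. We argue in the opposite direction, by the familiar device of using a reachable set as an invariant set, and we do not need convexity.

Section 2 states the results. Section 3 proves them, taking the Lyapunov function for granted, and Section 4 constructs that function. The appendix contains the examples.

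Paths are right continuous with left limits, and $\Delta Y_s=Y_s-Y_{s-}$. The cone and the span of the empty family are $\{0\}$. We write $\tau_A=\inf\{t\ge0:Z_t\in A\}$. An invariant law is an invariant probability measure. The letter $\alpha$ stands for finite constants whose values may differ between occurrences.

## 2 Setting and results

**Definition 2.1.** A *regulator* for a $G$-valued path $\phi$ is a path of locally bounded variation of the form $\eta(t)=\int_{(0,t]}\gamma\,d|\eta|$, where $\gamma$ is Borel and $\gamma(s)\in d(\phi(s))$ for $|\eta|$-almost every $s$. The path $\phi$ *solves the Skorohod problem* (SP) for $\psi$ if $\phi-\psi$ is a regulator for $\phi$.

The first of the next two conditions is the one used in [1].

**Condition 2.2.** The SP has a unique solution $\Gamma\psi$ for each path $\psi$ with $\psi(0)\in G$. There is $\ell\ge1$ such that $\sup_t|\Gamma\psi-\Gamma\psi'|\le\ell\sup_t|\psi-\psi'|$ for all such $\psi,\psi'$.

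**Condition 2.3.** There is $\ell\ge1$ such that $\sup_t|\phi|\le\ell\sup_t|\psi-\psi'|$ whenever $\phi$ solves the SP for $\psi$ and the zero path solves the SP for $\psi'$.

Condition 2.2 implies Condition 2.3. Example 5.1 shows that the converse is false.

A *solution* of (1.1)–(1.2) is an adapted process $Z$ that a.s. solves the SP for $X$, on some filtered space that satisfies the usual conditions and carries $W$ and $\mathcal N$. Let $\nu(x,\cdot)$ be the image of the $\sigma$-finite measure $F$ under $\delta(x,\cdot)$.

**Condition 2.4.** The coefficients are measurable, and $|\tilde\beta(x)|$, $|a(x)|$ and $\int|y|^2\wedge|y|\,\nu(x,dy)$ are bounded on bounded subsets of $G$.

A *weight of order* $p\ge1$ is a function $\Phi\in C[0,\infty)\cap C^2(0,\infty)$ with $\Phi(0)=0$, $\Phi'>0$ and $0\le u\Phi''(u)\le(p-1)\Phi'(u)$. The main example is $u^p$. For $\lambda\ge1$ and $u>0$,
$$\Phi'(u)\le\Phi'(\lambda u)\le\lambda^{p-1}\Phi'(u),\qquad\Phi(\lambda u)\le\lambda^p\Phi(u),\qquad\Phi(u)\le u\Phi'(u).\tag{2.1}$$
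Put $m(b)=\operatorname{dist}(b,\mathcal C^c)$ and $\varrho(y)=\operatorname{dist}(y,\mathcal C)$. For $x\ne0$ put
$$\sigma(x)=\frac{|a(x)|^2}{|x|}+\int\frac{|y|^2}{|x|}\wedge|y|\,\nu(x,dy),\qquad
\sigma_\Phi(x)=\frac1{\Phi'(|x|)}\int_{\varrho(y)>|x|}\Phi(\varrho(y))\,\nu(x,dy).$$

**Theorem 2.5.** *Assume Condition 2.3 and let $p\ge1$. There is $\kappa<\infty$, depending only on $p$ and $(n_i,d_i)$, with the following property. Let Condition 2.4 hold, let $\Phi$ be a weight of order $p$, and let $A=\{x\in G:|x|\le r\}$ with $r>0$. Suppose that*
$$\tilde\beta(x)\in\mathcal C,\qquad m(\tilde\beta(x))\ge\kappa\,(\sigma(x)+\sigma_\Phi(x)),\qquad x\in G\setminus A.\tag{2.2}$$
*Set $h(x)=\Phi'(|x|)\,m(\tilde\beta(x))$ on $G\setminus A$ and $h=0$ on $A$.*

1. *Every solution started at $z$ satisfies*
$$E_z\int_0^{\tau_A}h(Z_s)\,ds\le\kappa\,\Phi(|z|).$$
*In particular, if $h\ge\varepsilon>0$ outside $A$, then $E_z\tau_A\le\kappa\,\Phi(|z|)/\varepsilon$.*

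2. *Suppose also that $\int_{\varrho>1}\Phi(\varrho(y))\,\nu(x,dy)$ is bounded on $A$, and let $(P_z)$ be a Markov family of solutions. Then $\int h\,d\pi<\infty$ for every invariant law $\pi$. If the family is Feller and $\inf_{G\setminus A}h>0$, an invariant law exists.*

**Remark 2.6.** (a) For $\Phi(u)=u$ we have $\sigma_\Phi\le\sigma$. Under the hypotheses of [1], $m(\tilde\beta)$ is bounded away from zero, $a$ is bounded, and $|\delta(x,\cdot)|\le\bar\rho$ for a function with $\int\bar\rho^2\wedge\bar\rho\,dF<\infty$. Thus $\sigma(x)\to0$ by dominated convergence, and (2.2) holds for large $r$. This recovers [1, Theorem 2.13], with $E_z\tau_A\le\alpha|z|$.

(b) Let $1<p\le2$ and $\Lambda>0$, and suppose that $|a(x)|^2+\int|y|^2\wedge|y|^p\,\nu(x,dy)\le\Lambda$. For $\Phi(u)=u^p$ and $|x|\ge1$ we get $\sigma+\sigma_\Phi\le2\Lambda|x|^{1-p}$. Hence, for $r\ge1$,
$$m(\tilde\beta(x))\ge2\kappa\Lambda|x|^{1-p}\ \text{ outside }A\quad\Longrightarrow\quad E_z\tau_A\le|z|^p/\Lambda.$$

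The constant $\kappa$ cannot be taken arbitrarily small, whatever the weight and the Lipschitz geometry.

**Proposition 2.7.** *Assume Condition 2.2 and $\mathcal C^o\ne\emptyset$. There is $\kappa_0>0$ such that, for every weight $\Phi$, some coefficients obeying Condition 2.4 have the following properties. They satisfy (2.2) with $\kappa_0$ in place of $\kappa$, the function $h$ is a positive constant outside $A$, and every compact set has infinite mean hitting time for some solution. For $\Phi(u)=u^2$ there is such an example without jumps.*

For the remaining results, assume Condition 2.2. Let $X$ be a Lévy process with $X_0=0$, Lévy measure $K$ and finite mean $\mu=EX_1$. The processes $Z^z=\Gamma(z+X)$ form a Markov family, which is Feller because $|Z_t^z-Z_t^{z'}|\le\ell|z-z'|$.

Consider the finitely many proper subspaces of $\mathbb R^n$ spanned by subfamilies of $(d_i)$, and let $\mathcal H$ be their union. We call $X$ *degenerate* if one of these subspaces contains $X_1$ a.s. Nondegeneracy requires no smoothness or irreducibility. Even a deterministic $X$ can be nondegenerate.

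**Theorem 2.8.**

1. *If $\mu\in\mathcal C^o$, an invariant law exists. If moreover $X$ is nondegenerate, the invariant law is unique and is the weak limit of the law of $Z_t^z$ for every $z$. In that case there is $\varepsilon>0$ such that a.s., for all large $t$,*
$$\sup_{z\in G,\ |z|\le\varepsilon t}|Z_t^z-Z_t^0|\le e^{-\varepsilon t}.\tag{2.3}$$
2. *If $\mu\notin\mathcal C^o$, every compact set has infinite mean hitting time from some point. Either there is no invariant law, or $X$ is degenerate and there are infinitely many.*
3. *If $N=n$, there is exactly one invariant law if and only if $\mu\in\mathcal C^o$.*

Example 5.2 shows that nondegeneracy cannot be omitted from part 1 when $N>n$. Example 5.3 shows that convergence in total variation can fail.

Let $I_q=\int_{\varrho>1}\varrho^q\,dK$. We say that $K$ is *light* if $\int_{\varrho>1}e^{\lambda\varrho}\,dK<\infty$ for some $\lambda>0$.

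**Theorem 2.9.** *Let $\mu\in\mathcal C^o$, let $\pi$ be an invariant law, and let $p>0$.*

1. *$\int|x|^p\,d\pi<\infty$ if and only if $I_{p+1}<\infty$. Also, $\int e^{\lambda|x|}d\pi<\infty$ for some $\lambda>0$ if and only if $K$ is light.*
2. *Let $X$ be nondegenerate, and let $\mathsf d(t,z)$ be the Prokhorov distance between $\pi$ and the law of $Z_t^z$. For every $z$, $\mathsf d(t,z)=o(t^{-p})$ if $I_{p+1}<\infty$, and $\mathsf d(t,z)$ decays exponentially if $K$ is light. Conversely, if $\mathsf d(t,0)=O(t^{-p})$, then $I_q<\infty$ for all $q<p+1$.*

We do not identify the best $\kappa$. Condition 2.3 is necessary for the existence of our Lyapunov function (Remark 3.4), but we do not know whether it is necessary for the conclusion of Theorem 2.5.

## 3 Proofs of the main results

Set $G'=\{0\}$ when only Condition 2.3 is assumed, and $G'=G$ when Condition 2.2 is assumed. The next theorem is proved in Section 4.

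**Theorem 3.1.** *There are $c\in(0,1]$ and a function $f:\mathbb R^n\to[0,\infty)$, positively homogeneous of degree one and $C^\infty$ off the origin, such that $f(w)\ge c|w|$, $|\nabla f|\le2$, and*
$$f(w)\le\max\{f(w-k+k'),\ 2|x-x'-w|\}\tag{3.1}$$
*for all $w\in\mathbb R^n$, $x\in G$, $x'\in G'$, $k\in d(x)$ and $k'\in d(x')$.*

Replacing $(k,k')$ by $(\varepsilon k,\varepsilon k')$ and letting $\varepsilon\downarrow0$ gives
$$f(w)>2|x-x'-w|\quad\Longrightarrow\quad\nabla f(w)\cdot k\le0\le\nabla f(w)\cdot k'.\tag{3.2}$$
When $x'=0$, the second inequality says that $\nabla f(w)\cdot b\le0$ for all $b\in\mathcal C$. Euler's identity gives $|\nabla f|\ge c$. Taking $w=x\in G\setminus\{0\}$ shows that $\mathcal C\ne\mathbb R^n$, so $m$ is finite and $m(0)=0$. If $b\in\mathcal C$, then $b+m(b)\nabla f(w)/|\nabla f(w)|\in\mathcal C$. Therefore
$$x\in G,\quad f(w)>2|x-w|,\quad b\in\mathcal C\quad\Longrightarrow\quad\nabla f(w)\cdot b\le-c\,m(b).\tag{3.3}$$

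**Proof of Theorem 2.5.** Choose a smooth nondecreasing $\chi$ that vanishes near $0$ and equals $1$ on $[cr/2,\infty)$. Let $V=(\chi\Phi)\circ f$. Then $V\in C^2(\mathbb R^n)$ and $0\le V\le\Phi\circ f$, with $V=\Phi\circ f$ on $\{|w|\ge r/2\}$. Define
$$R(x,y)=\Big[\inf_{b\in\mathcal C}V(x+y-b)-V(x)-\nabla V(x)\cdot y\Big]^+,$$
$$Q(x)=\nabla V(x)\cdot\tilde\beta(x)+\tfrac12\operatorname{tr}(aa^T\nabla^2V)(x)+\int R(x,y)\,\nu(x,dy).$$

Apply (3.1) with $w=x=Z_s$, $x'=0$, $k=\Delta k_s$ and $k'=-b$. It gives $f(Z_s)\le f(Z_{s-}+\Delta X_s-b)$ for every $b\in\mathcal C$. Thus
$$V(Z_s)-V(Z_{s-})-\nabla V(Z_{s-})\cdot\Delta X_s\le R(Z_{s-},\Delta X_s).$$
By (3.2), the continuous part of $k$ contributes a nonpositive term to Itô's formula for $V(Z)$. Let $T_j\uparrow\infty$ be stopping times that localize the stochastic integral in that formula and satisfy $|Z_s|\le j$ for $s<T_j$. The compensation formula now yields, for bounded stopping times $\tau\le T_j$,
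$$0\le E_zV(Z_\tau)\le V(z)+E_z\int_0^\tau Q(Z_s)\,ds.\tag{3.4}$$

We estimate $Q(x)$ for $|x|>r$, with constants that depend only on $p$ and $f$.

*Case 1: $|y|\le|x|/2$.* By (2.1) and the homogeneity of $f$, we have $\|\nabla^2V\|\le\alpha\Phi'(|x|)/|x|$ on the ball of radius $|x|/2$ about $x$. Taking $b=0$ gives $R(x,y)\le\alpha\Phi'(|x|)|y|^2/|x|$. The same Hessian bound controls the trace term.

*Case 2: $|y|>|x|/2$.* Take for $b$ the point of $\mathcal C$ nearest to $y$. By (2.1),
$$R(x,y)\le\Phi(2|x|+2\varrho(y))+2\Phi'(2|x|)|y|\le\alpha\Phi'(|x|)|y|+\alpha\Phi(\varrho(y))1_{\{\varrho(y)>|x|\}}.$$

Finally, (3.3) and (2.1) give $\nabla V(x)\cdot\tilde\beta(x)\le-c^ph(x)$. Altogether,
$$Q(x)\le-c^ph(x)+\alpha\Phi'(|x|)(\sigma(x)+\sigma_\Phi(x)).$$
With this $\alpha$, put $\kappa=c^{-p}\max\{2\alpha,2^{p+1}\}$. Then (2.2) implies $Q\le-c^ph/2$ outside $A$. Use (3.4) with $\tau=t\wedge T_j\wedge\tau_A$ and let $j,t\to\infty$. Since $V(z)\le2^p\Phi(|z|)$, part 1 follows.

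For part 2, constants may depend on all the data. For $x\in A$ we have $R(x,y)\le\alpha(|y|^2\wedge|y|)+\alpha\Phi(\varrho(y))1_{\{\varrho(y)>1\}}$, so $Q$ is bounded on $A$. Hence (3.4) gives
$$\frac1tE_z\int_0^th(Z_s)\,ds\le\frac{\alpha V(z)}t+\frac\alpha tE_z\int_0^t1_A(Z_s)\,ds.\tag{3.5}$$
If $\pi$ is invariant, then $\int h\wedge j\,d\pi\le\int\min\{j,\alpha V/t+\alpha\}\,d\pi$. Letting $t\to\infty$ and then $j\to\infty$ gives $\int h\,d\pi\le\alpha$.

If $\inf_{G\setminus A}h>0$, then by (3.5) the measures $t^{-1}\int_0^tP_z(Z_s\in\cdot)\,ds$ give $A$ a mass bounded away from zero for large $t$. They therefore have a nonzero vague limit point $\lambda$. Let $\varphi\ge0$ be continuous with compact support. By the Feller property $P_s\varphi$ is continuous and nonnegative, so $\int P_s\varphi\,d\lambda\le\int\varphi\,d\lambda$. Thus $\lambda P_s\le\lambda$. The total masses agree, so $\lambda/\lambda(G)$ is invariant. ∎

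The Lévy theorems rest on two deterministic lemmas, proved at the end of this section. The first takes the place of Loynes' formula [19] for a single queue. The second says that two solutions approach each other when one of them is pushed in a spanning set of directions.

**Lemma 3.2.** *Let $\eta,\eta'$ be regulators for paths $\phi,\phi'$ with values in $G,G'$ respectively. Suppose that either $b=0$, or $b\in\mathcal C$ and $\phi'\equiv0$. Let $Y(s)=Y(0)+bs+\eta(s)-\eta'(s)$ and $\theta=c\,m(b)$. Then*
$$f(Y(t))\le\max\Big\{f(Y(0))-\theta t,\ \sup_{s\le t}\big[2|\phi(s)-\phi'(s)-Y(s)|-\theta(t-s)\big]\Big\}.$$

**Lemma 3.3.** *Under Condition 2.2 there is $c_1\in(0,1)$ with the following property. Let $\psi-\psi'$ be constant, $\eta=\Gamma\psi-\psi$ and $D=f(\Gamma\psi-\Gamma\psi')$. Then for $s\le t$,*
$$D(t)\le D(s)-c_1\min\{D(s),\ \operatorname{dist}(\eta(t)-\eta(s),\mathcal H)\}.$$

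We also use the following classical facts, in which $M$ is a centered Lévy process.

* **(F1)** $t^{-1}\sup_{s\le t}|M_s|\to0$ a.s. and in $L^1$.
* **(F2)** If the Lévy measure of $M$ has a finite moment of order $q$, or some finite exponential moment, on $\{|y|>1\}$, then so does $\sup_{s\le t}|M_s|$ [22, §25]. In the exponential case, $\sup_t(2|M_t|-\theta t)$ has an exponential tail for each $\theta>0$, by Lundberg's inequality for the coordinates of $\pm M$.
* **(F3)** If $q\ge1$ and $E|M_1|^q<\infty$, then $P(\sup_{s\le t}|M_s|>u)\le\alpha tu^{-q}$ for $1\le t\le u$. This follows from the maximal forms of the von Bahr–Esseen inequality for $q\le2$ and the Fuk–Nagaev inequality for $q>2$; see [20].
* **(F4)** A real Lévy process that is not identically zero tends to infinity in absolute value, in probability.
* **(F5)** Let $\zeta_j\ge0$ be i.i.d. with $E\zeta_0<1/2$. If $q>1$ and $E\zeta_0^q<\infty$, then $P(\sum_{j<J}\zeta_j>J/2)=o(J^{1-q})$ [5]. This probability decays exponentially if $\zeta_0$ has an exponential moment.

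**Proof of Theorem 2.8.** *Part 1.* Let $y^*$ be the point of $\mathcal C$ nearest to $y$, and set
$$U_t=\sum_{s\le t}(\Delta X_s)^*1_{\{|\Delta X_s|>u_0\}}.$$
Since $|y^*|\le|y|$, we can fix $u_0\ge1$ so large that $b=\mu-EU_1\in\mathcal C^o$. Then $\theta=c\,m(b)>0$, and $M_t=X_t-U_t-bt$ is a centered Lévy process. A jump $y$ of $X$ with $|y|>u_0$ produces a jump of $M$ of size $\varrho(y)$.

The path $-U$ is a regulator for the zero path. For fixed $t$, apply Lemma 3.2 to $Y(s)=Z_s^z+M_t-M_s$. This gives
$$f(Z_t^z)\le\max\{f(z)+2|M_t|-\theta t,\ S_t\},\qquad S_t=\sup_{s\le t}\big[2|M_t-M_s|-\theta(t-s)\big].\tag{3.6}$$
By time reversal, $S_t$ is stochastically dominated by $S_*=\sup_{s\ge0}(2|M_s|-\theta s)$, which is finite by (F1). Hence the laws of $Z_t^z$, $t\ge0$, are tight. The Krylov–Bogolyubov argument gives an invariant law.

Now let $X$ be nondegenerate. Apply (F4) to a suitable linear functional for each subspace making up $\mathcal H$. It shows that
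$$\operatorname{dist}(X_T,\mathcal H)\to\infty\quad\text{in probability as }T\to\infty.\tag{3.7}$$
Fix $\Lambda>0$ with $P(S_*>\Lambda)\le1/16$. For a $T$ to be chosen, let $S^{(j)}$ be $S_T$ computed from $M_{jT+\cdot}-M_{jT}$, and put
$$w_j=f(Z_{jT}^0),\qquad\xi_j=2\sup_{jT\le s\le(j+1)T}|M_{(j+1)T}-M_s|.$$
By (3.6), $w_{j+1}\le\max\{w_j+\xi_j-\theta T,S^{(j)}\}$. Since $S^{(j)}\le\xi_j$, it follows that
$$w_{j+1}\le w_j+\xi_j-\theta T\,1_{\{w_{j+1}>S^{(j)}\}}.$$
Summing, and using $w_0=0$, we get
$$\#\{j<J:w_{j+1}>\Lambda\}\le\sum_{j<J}\Big(\frac{\xi_j}{\theta T}+1_{\{S^{(j)}>\Lambda\}}\Big).\tag{3.8}$$

Let $B_j$ be the event $\operatorname{dist}(X_{(j+1)T}-X_{jT},\mathcal H)<1+2\Lambda/c$. Call $j$ *good* if $w_j\le\Lambda$, $w_{j+1}\le\Lambda$ and $B_j$ does not occur. By (3.8), at most $\sum_{j<J}\zeta_j$ indices $j<J$ fail to be good, where
$$\zeta_j=\frac{2\xi_j}{\theta T}+2\cdot1_{\{S^{(j)}>\Lambda\}}+1_{B_j}.$$
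These variables are i.i.d. By (F1) and (3.7), we can fix $T$ so that $E\zeta_0\le1/4$.

Let $D_j=f(Z_{jT}^0-Z_{jT}^z)$. By Lemma 3.3 this sequence is nonincreasing. If $j$ is good, the increment of $Z^0-X$ over $[jT,(j+1)T]$ has distance at least $1$ from $\mathcal H=-\mathcal H$. Hence
$$D_{j+1}\le D_j-c_1\min\{D_j,1\}.$$

Put $J=\lfloor t/T\rfloor$ and $\Omega_t=\{\sum_{j<J}\zeta_j\le J/2\}$. On $\Omega_t$ at least $J/2$ indices $j<J$ are good. If $2|z|\le c_1J/4$, at most $J/4$ of them have $D_j>1$, so $D_J\le(1-c_1)^{J/4}$. Also $c|Z_t^0-Z_t^z|\le D_J$. Thus for some $\varepsilon>0$ and all large $t$, (2.3) holds on $\Omega_t$. By the strong law, a.s. $\Omega_t$ occurs for all large $t$.

Let $\pi$ be any invariant law. Couple $Z^z$ with a stationary process driven by the same $X$. For large $t$ this gives
$$\mathsf d(t,z)\le2e^{-\varepsilon t}+P(\Omega_t^c)+\pi(|x|>\varepsilon t).\tag{3.9}$$
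The right side tends to zero, which proves convergence and uniqueness.

*Part 2.* Since $\mu\notin\mathcal C^o$, there is a unit vector $v$ with $v\cdot\mu\ge0$ and $v\cdot d_i\ge0$ for all $i$. The process $v\cdot k$ is nondecreasing. Solving the SP for a single jump from $0$ to $v$ produces a point $x\in G$ with $v\cdot x\ge1$. Hence
$$\sup_{x\in G}v\cdot x=\infty.\tag{3.10}$$
Let $A$ be compact and choose $z$ with $v\cdot z>\max_{x\in A}v\cdot x$. If $E_z\tau_A$ were finite, Wald's identity would give $E_z\,v\cdot Z_{\tau_A}\ge v\cdot z$, which is impossible.

Suppose that an invariant law exists, and let $Z=Z_0+X+k$ be stationary. Then $v\cdot k_J/J\to-v\cdot\mu\le0$ in probability. The increments of $k$ are stationary, so
$$E[(v\cdot k_1)\wedge1]\le E[(v\cdot k_J/J)\wedge1]\to0.$$
Thus $v\cdot k\equiv0$. Since $k_t\in\operatorname{cone}\{d_i\}$, it lies in the proper subspace $H=\operatorname{span}\{d_i:v\cdot d_i=0\}$. The variables $\operatorname{dist}(X_t,H)\le|Z_t|+|Z_0|$ are therefore tight. By (F4), $X$ takes its values in $H$, so it is degenerate and $v\cdot X\equiv0$.

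For every $z$ we now have $v\cdot Z_t^z\ge v\cdot z$ and $|Z_t^z|\le|Z_t|+\ell|z-Z_0|$. The Krylov–Bogolyubov argument gives an invariant law carried by $\{x:v\cdot x\ge v\cdot z\}$. By (3.10) there are infinitely many invariant laws.

*Part 3.* If $N=n$ and $\mu\in\mathcal C^o$, the $d_i$ form a basis in which no coordinate of $\mu$ vanishes. Thus $\mu\notin\mathcal H$ and $X$ is nondegenerate. Now apply parts 1 and 2. ∎

**Proof of Theorem 2.9.** We keep the notation of the previous proof.

*Part 1.* If $I_{p+1}<\infty$, take $\Phi(u)=u^{p+1}$. Then $\sigma+\sigma_\Phi\to0$ at infinity, and Theorem 2.5(2) gives $\int|x|^pd\pi<\infty$. Next, use (3.6) for the stationary process and let $t\to\infty$. This gives $\pi(f>u)\le P(S_*>u)$. By (F2), $\pi$ has an exponential moment if $K$ is light.

For the converses, set $\Lambda_1=|\mu|+1$ and $L=2+3\ell\Lambda_1$. We show that
$$\pi(|x|>u)\ge\tfrac12\,u\,K(\varrho>Lu)\quad\text{for all large }u.\tag{3.11}$$
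Let $Z$ be stationary, and let $X'$ be $X$ with its jumps in $\{\varrho>Lu\}$ removed. The number of these jumps in $[0,u]$ is independent of $(Z_0,X')$. It is Poisson with mean $uK(\varrho>Lu)$, which tends to zero because $I_1<\infty$. Together with (F1), this shows that the event
$$|Z_0|\le u,\qquad\sup_{t\le u}|X'_t|\le\Lambda_1u$$
has probability tending to one.

Suppose that this event occurs and that exactly one jump in $[0,u]$ was removed, at time $s$. Comparison with constant paths in Condition 2.2 gives $|Z_{s-}|\le(1+\ell\Lambda_1)u$ and $|Z_u-Z_s|\le2\ell\Lambda_1u$. Since $-\Delta k_s\in\mathcal C$, we have $|\Delta Z_s|\ge\varrho(\Delta X_s)>Lu$. Hence $|Z_u|>u$, and (3.11) follows. Integrating (3.11) against $u^{p-1}du$ or $e^{\lambda u}du$ proves both converses.

*Part 2.* By (F2), $E\zeta_0^{p+1}<\infty$ if $I_{p+1}<\infty$, and $\zeta_0$ has an exponential moment if $K$ is light. The upper bounds follow from (3.9), (F5) and part 1.

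Suppose that $\mathsf d(t,0)=O(t^{-p})$, and let $q\in[1,p+1)$ satisfy $I_q<\infty$. The zero path solves the SP for $bt+U_t$, so $|Z_t^0|\le\ell\sup_{s\le t}|M_s|$. For large $u$ and $t=u^{q/(p+1)}$, (F3) gives
$$\pi(|x|>u+1)\le P(|Z_t^0|>u)+\alpha t^{-p}\le\alpha(tu^{-q}+t^{-p})\le\alpha u^{-pq/(p+1)}.$$
By part 1, $I_{q'}<\infty$ for all $q'<1+pq/(p+1)$. Let $q_*$ be the supremum of the admissible $q$; note that $q=1$ is admissible. Then $q_*\ge1+pq_*/(p+1)$, that is, $q_*\ge p+1$. ∎

It remains to prove the two lemmas.

**Proof of Lemma 3.2.** Put $e=2|\phi-\phi'-Y|$. By (3.1), for $u>0$,
$$f(Y(u))\le\max\{f(Y(u-)),e(u)\}.\tag{3.12}$$
Let $\Sigma=\{u\le t:f(Y(u))\le e(u)\}$ and $s=\sup\Sigma$, with $s=0$ if $\Sigma$ is empty. For $u\in(s,t]$, (3.12) gives $f(Y(u-))\ge f(Y(u))>e(u)\ge0$. So $Y$ is bounded away from zero on each interval $[s',t]$ with $s'>s$, and the chain rule for paths of bounded variation applies there.

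The jumps of $f(Y)$ on this interval are nonpositive. The continuous parts of $\eta$ and $-\eta'$ contribute nonpositive terms by (3.2). The drift contributes at most $-\theta(t-s')$ by (3.3). Letting $s'\downarrow s$, we obtain
$$f(Y(t))\le f(Y(s))-\theta(t-s),$$
which is trivially true if $s=t$. This proves the lemma if $\Sigma$ is empty or $s\in\Sigma$. Otherwise $s$ is a limit from the left of points of $\Sigma$, and (3.12) gives $f(Y(s))\le f(Y(s-))\le e(s-)$. The claim follows in this case too. ∎

**Proof of Lemma 3.3.** By a shift of time we may take $s=0$. Write $\phi=\Gamma\psi$, $\phi'=\Gamma\psi'$ and $\lambda=\operatorname{dist}(\eta(t),\mathcal H)$. Lemma 3.2 with $Y=\phi-\phi'$ gives $D(t)\le D(0)$, so we may assume that $\lambda>0$.

By Carathéodory's theorem, each vector in $d(x)$ is a nonnegative combination of a linearly independent subfamily of $\{d_i:x\cdot n_i=0\}$. Always choosing the first suitable subfamily makes the coefficients Borel, and bounded on unit vectors. Thus $\eta=\sum_id_i\eta_i$, where $\eta_i$ is nondecreasing, $\eta_i(0)=0$, and $d\eta_i$ is carried by $\{\phi\cdot n_i=0\}$.

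Let $I=\{i:\eta_i(t)\ge\lambda/N\}$. The distance from $\eta(t)$ to $\operatorname{span}\{d_i:i\in I\}$ is less than $\lambda$, so this span is $\mathbb R^n$. Every $v\in\mathbb R^n$ can therefore be written as $\sum_{i\in I}v_id_i$ with $\sum|v_i|\le L|v|$, where $L\ge1$ depends only on $(d_i)$.

Choose $v$ of length $\min\{D(0),\lambda\}/(2NL)$ on a ray from the origin that contains $\phi(t)-\phi'(t)$. Set
$$\omega(\cdot)=\sum_{i\in I}v_id_i\,\frac{\eta_i(\cdot)}{\eta_i(t)}.$$
Since $|v_i|\le\eta_i(t)$, the path $\eta+\omega$ is again a regulator for $\phi$. Moreover $\omega(t)=v$, and $2|\omega|\le D(0)$ on $[0,t]$. Lemma 3.2 with $Y=\phi-\phi'+\omega$ and $b=0$ gives
$$D(0)\ge f(\phi(t)-\phi'(t)+v)=D(t)+f(v)\ge D(t)+c|v|.$$
This is the assertion, with $c_1=c/(2NL)$. ∎

**Remark 3.4.** The proof of Lemma 3.2 uses only the stated properties of $f$. Taking $b=0$ and $Y=\eta-\eta'$, it gives $\sup|\phi-\phi'|\le(1+2/c)\sup|\psi-\psi'|$ for solutions with values in $G$ and $G'$. So Condition 2.3 is equivalent to the existence of $f$ with $G'=\{0\}$.

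## 4 Construction of the Lyapunov function

We prove Theorem 3.1 by first constructing a Lipschitz function and then smoothing it.

Call $w_0,\dots,w_j\in\mathbb R^n$, $j\ge0$, a *chain* if $|w_0|\le1$ and, for each $1\le i\le j$, there are $x_i\in G$, $x_i'\in G'$, $k_i\in d(x_i)$ and $k_i'\in d(x_i')$ with
$$w_i=w_{i-1}+k_i-k_i',\qquad|x_i-x_i'-w_i|\le1.$$
Let $B$ be the set of endpoints of chains, and let $g(w)=\inf\{\lambda>0:w\in\lambda B\}$.

**Lemma 4.1.** *The function $g$ is positively homogeneous and 1-Lipschitz, and $|w|/(2\ell+1)\le g(w)\le|w|$. For $w,x,x',k,k'$ as in Theorem 3.1,*
$$g(w)\le\max\{g(w-k+k'),\ |x-x'-w|\}.\tag{4.1}$$

**Proof.** Given a chain, put $x_0=x_0'=0$. Define step paths, constant after time $j$, by
$$\phi(t)=x_i,\qquad\psi(t)=x_i-(k_1+\dots+k_i),\qquad i\le t<i+1.$$
Define $\phi',\psi'$ in the same way. Then $\phi$ and $\phi'$ solve the SP for $\psi$ and $\psi'$, and $\phi'\equiv0$ if $G'=\{0\}$. On $[i,i+1)$ we have $\psi-\psi'=x_i-x_i'-w_i+w_0$, which has norm at most $2$. The condition in force gives $|x_j-x_j'|\le2\ell$, so $|w_j|\le2\ell+1$. As $B$ contains the closed unit ball, the bounds on $g$ follow. Homogeneity is immediate.

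Let $0<\lambda\le1$ and $|u|\le1-\lambda$. If $(w_i)$ is a chain, so is $(\lambda w_i+u)$, with all the $x_i,x_i',k_i,k_i'$ multiplied by $\lambda$. Thus $\lambda B+u\subset B$. Taking $u=0$ shows that $w\in\lambda B$ for every $\lambda>g(w)$. The inclusion also shows, for arbitrary $\lambda>0$ and $u$, that $w\in\lambda B$ implies $w+u\in(\lambda+|u|)B$. Hence $g$ is 1-Lipschitz.

Finally, let $\lambda$ exceed the right side of (4.1). Some chain ends at $(w-k+k')/\lambda$. The data $(x,x',k,k')/\lambda$ extend it by one step to $w/\lambda$. Therefore $g(w)\le\lambda$. ∎

**Proof of Theorem 3.1.** As in [11], we mollify and then restore homogeneity from one level set. Let $\omega$ be a smooth probability density supported in $\{|u|\le1/8\}$, and let $\bar g=g*\omega$. Then $|\bar g-g|\le1/8$ and $|\nabla\bar g|\le1$. Euler's identity holds almost everywhere for $g$, so
$$\nabla\bar g(w)\cdot w=\int\nabla g(w-u)\cdot\big((w-u)+u\big)\,\omega(u)\,du\ge\bar g(w)-\tfrac18.$$
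We have $\bar g(0)\le1/8$ and $\bar g\to\infty$ at infinity. Consequently each ray from the origin meets $\{\bar g=1\}$ exactly once, and transversally.

Define $f(0)=0$, and for $w\ne0$ define $f(w)>0$ by $\bar g(w/f(w))=1$. The function $f$ is positively homogeneous, and it is smooth off the origin by the implicit function theorem. Also, $f\ge1$ exactly where $\bar g\ge1$. On $\{f=1\}$,
$$\tfrac78\le g(w)\le\tfrac98,\qquad\nabla f(w)=\frac{\nabla\bar g(w)}{\nabla\bar g(w)\cdot w}.$$
Thus $|\nabla f|\le8/7$, and $f(w)\ge c|w|$ with $c=1/(4\ell+2)$.

To prove (3.1), suppose that $f(w)>2|x-x'-w|$. After scaling all the vectors we may assume that $f(w)=1$. For $|u|\le1/8$,
$$g(w-u)\ge\tfrac34>\tfrac58\ge|x-x'-(w-u)|.$$
So (4.1) gives $g(w-u)\le g(w-u-k+k')$. Integrating against $\omega$, we obtain $1=\bar g(w)\le\bar g(w-k+k')$. Hence $f(w-k+k')\ge1=f(w)$. ∎

## 5 Appendix

**Proof of Proposition 2.7.** The sets $G$ and $-\mathcal C^o$ intersect. Otherwise some unit vector $v$ would satisfy $v\cdot d_i\ge0$ for all $i$ and $v\cdot x\le0$ on $G$, contrary to the proof of (3.10). Since $0\notin\mathcal C^o$, there is a unit vector $e\in G$ with $\kappa_0:=m(-e)/2>0$.

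Take $r=1$ and let all the coefficients vanish on $A$. Outside $A$ put $a=0$ and $\tilde\beta(x)=-e/\Phi'(|x|)$. Let $F$ be Lebesgue measure on $(0,\infty)$, and put
$$\delta(x,\zeta)=-2|x|\,e\,1_{\{\zeta\le1/(|x|\Phi'(|x|))\}}.$$
Outside $A$ we then have $\sigma=2/\Phi'(|x|)$, $\sigma_\Phi=0$, $m(\tilde\beta)=\kappa_0\sigma$ and $h=2\kappa_0$.

Start at $u_0e$ with $u_0>1$. Until its first jump, the solution moves outward along this ray, with speed $1/\Phi'(u)$ at $ue$. The jump sends it to the origin. It reaches $ue$ before jumping with probability $\exp(-\int_{u_0}^udv/v)=u_0/u$. The mean time until the jump is therefore
$$\int_{u_0}^\infty\Phi'(u)\,\frac{u_0}u\,du=\infty.$$
Since $u_0$ can be arbitrarily large, the first assertion follows.

For $\Phi(u)=u^2$, keep $\tilde\beta$, remove the jumps, and put $a=e$ outside $A$, with $W$ one-dimensional. The values of $\sigma$, $\sigma_\Phi$ and $h$ are unchanged. Now $Z=\rho e$, where $d\rho=dW-dt/(2\rho)$ while $\rho>1$. There $\rho^2$ and $\rho^2\log\rho-t$ are local martingales. For $1\le u_1<u_0<u_2$, optional stopping shows that the mean exit time from $(u_1,u_2)$, starting at $u_0$, is at least
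$$\frac{u_0^2-u_1^2}{u_2^2-u_1^2}\,u_2^2\log u_2-u_0^2\log u_0.$$
This tends to infinity with $u_2$, so the mean time to reach $u_1$ is infinite. ∎

**Example 5.1 (Condition 2.3 without Condition 2.2).** Let $G=\mathbb R_+^2$, with $d_1$ along $(1,2)$ on the face $\{x_1=0\}$ and $d_2$ along $(-2,1)$ on the face $\{x_2=0\}$. Apply to two solutions a common jump of the input that sends both to the same face, far from the origin. Their difference $w$ becomes $(w_1+2w_2,0)$ or $(0,w_2-2w_1)$, according to the face. Alternating the faces doubles the difference at each step, so Condition 2.2 fails.

Now let $\phi,\psi,\psi'$ be as in Condition 2.3, and let $\varepsilon=\sup|\psi-\psi'|$. Put $Y=\phi-\psi+\psi'$, so that $Y(0)=0$ and $|Y-\phi|\le\varepsilon$. The function $u=Y_2-2Y_1$ can increase only when $\phi_2=0$, and at such times $u\le3\varepsilon$. Hence $u\le3\varepsilon$ always. The function $v=Y_1+2Y_2=5Y_1+2u$ can increase only when $\phi_1=0$, and at such times $v\le11\varepsilon$. Hence $v\le11\varepsilon$ always, and $|\phi|\le\phi_1+2\phi_2\le14\varepsilon$.

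In the last two examples Condition 2.2 holds by [9], which covers normal reflection and the Harrison–Reiman class.

**Example 5.2 (Nonuniqueness for degenerate input).** Let
$$G=\{x\in\mathbb R^3:x_1\ge0,\ x_2\ge0,\ |x_3|\le x_1+x_2\},$$
with normal reflection. Let $X$ be compound Poisson with jumps $(1,-2,0)$ and $(-2,1,0)$, each at rate one. Then $-\mu=(1,1,0)$ is a strictly positive combination of the four normals, so $\mu\in\mathcal C^o$.

For $|u|\le1$ consider the closed set $\{x\in G:x_1+x_2\ge1,\ x_3=u\}$. On this set the first type of jump maps $x$ to $(x_1+1,(x_2-2)^+,u)$, and the second acts symmetrically. So the process never leaves the set. By the tightness obtained from (3.6), each of these disjoint sets carries an invariant law.

**Example 5.3 (No convergence in total variation).** That a stable network need not reach the origin was observed in [14]. Let $G=\mathbb R_+^2$, with $d_1,d_2$ along $(2,-1)$ and $(-1,2)$. Let $X$ be compound Poisson with jumps $(1,-2)$ and $(-2,1)$, each at rate one. Then $\mu\in\mathcal C^o$. Both jumps lie in $\mathcal C$, so the unique invariant law is the point mass at $0$.

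The first type of jump maps $x$ to $(x_1+1,x_2-2)$ if $x_2\ge2$, and to $(x_1+x_2/2,0)$ otherwise. The second acts symmetrically. Thus $Z^z$ never reaches $0$ if $z\ne0$. Although (2.3) holds, the process is not Harris recurrent and its law does not converge in total variation.
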